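# Non-Hermitian Anharmonicity Yields Exact Antibunching and Optimal Single Photons on Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cavity with two-photon loss emits antibunched light. If $\eta$ is the ratio of its two-photon and one-photon loss rates, weak pumping gives $g^{(2)}_{\tau=0}=(1+\eta)^{-2}$ at vanishing brightness, and the usual quantum Zeno pulses prepare a photon with an error of order $\eta^{-1/2}$. We show that both figures can be surpassed without any Hamiltonian nonlinearity. Under continuous one- and two-photon driving, all multiphoton correlations of the displaced field vanish exactly, for every $\eta$, at a photon number $\eta/(2\eta+4)$. Under pulsed driving, a single photon is produced with an error of at most $5\ln\eta/\eta$. We prove that this scaling, including the logarithm, is optimal among all protocols that use Gaussian control of the mode.

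---

Photonic communication, computation and metrology rely on sources that deliver light one photon at a time [1]. A continuous source is judged by its brightness and by its zero-delay correlation functions $g^{(k)}_{\tau=0}$, which should vanish for all $k\ge2$. A triggered source is judged by the probability that a pulse fails to contain exactly one photon in a prescribed wave packet. In a cavity, either task requires a nonlinearity that competes with ordinary photon loss.

The conventional photon blockade (PB) obtains this nonlinearity from unequally spaced energy levels [2,3], and the unconventional PB exploits interference between excitation paths [4]. Ben-Asher, Fernández-Domínguez and Feist identified a non-Hermitian photon blockade (NHPB), in which the anharmonicity resides in the decay rates [5]. For a mode coupled to a lossy second harmonic with cooperativity $\eta$, they found

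$$
g^{(2)}_{\tau=0}=\frac{1}{(1+\eta)^2}\tag{1}
$$

in the limit of vanishing pump. Schemes that remain pure at finite brightness have relied on Hamiltonian nonlinearities. Roberts and Clerk [6] and Lingenfelter, Roberts and Clerk [7] obtained a strict photon-number cutoff from a nonlinear drive, which a Kerr cavity provides in a displaced frame. Lu and Lü recently approached unit brightness with a three-body interaction, the cutoff becoming exact in the limit of large coupling [8].

Two-photon loss can also prepare a photon on demand. It confines a slowly driven mode to $|0\rangle$ and $|1\rangle$ through the quantum Zeno effect [9,10], and the best $\pi$ pulse then has the leading-order error $3\pi/(4\sqrt\eta)$ (see the Supplemental Material). Réglade *et al.* demonstrated another route [11]. They prepared an even cat state, reversed its parity by a Zeno rotation [12], and let two-photon loss reduce it to $|1\rangle$. For a cat with $N$ photons, that rotation has an error of at best about $\pi/(2\sqrt{N\eta})$ [13], which at fixed $N$ is again a square-root law. Larger cats rotate better, but they also lose photons faster while being created and removed. Known improvements of the rotation use further nonlinear elements or detection [14]. We know of no earlier determination of the smallest error that two-photon loss alone permits.

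In this Letter, we determine this error up to a constant factor, and we show that the continuous NHPB can be made exact. We consider

$$
\dot\rho=-i[H(t),\rho]+\gamma\mathcal D[b]\rho+\Gamma\mathcal D[b^2]\rho,\qquad \eta=\Gamma/\gamma, \tag{2}
$$

where $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$ and $H(t)$ is at most quadratic in $b$ and $b^\dagger$. Equation (2) describes two-photon absorption [9] and engineered pair loss [15]. It also follows from the second-harmonic model of Ref. [5] when the broad mode $a$ is eliminated. In that case $\gamma=\gamma_b$ and $\Gamma=4g^2/\gamma_a$, so that $\eta$ is the cooperativity of Eq. (1), and a two-photon drive is obtained by pumping $a$. All results below are statements about Eq. (2), with proofs in the Supplemental Material.

We begin with continuous operation. For real $\beta$, choose

$$
H=\frac{i\Gamma\beta^2}{2}(b^{\dagger2}-b^2)+i\beta\Big(\Gamma+\frac\gamma2\Big)(b^\dagger-b),\tag{3}
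$$

and detect the displaced field $c=b-\beta$, obtained by interfering the output with a coherent beam. The jump operators become $\sqrt\gamma\,c$ and $\sqrt\Gamma(c^2+2\beta c)$. With $n_c=c^\dagger c$, the effective non-Hermitian Hamiltonian is

$$
H_{\rm eff}=i\Gamma\beta\big[c^\dagger(1-n_c)-(1+n_c)c\big]-\frac i2\big[(\gamma+4\Gamma\beta^2)n_c+\Gamma n_c(n_c-1)\big].\tag{4}
$$

The link between one and two photons is now unidirectional: $\langle2|H_{\rm eff}|1\rangle=0$, while $\langle1|H_{\rm eff}|2\rangle\neq0$. The jumps only lower $n_c$, so the mode behaves exactly as a driven two-level emitter. At $\beta^2=1/(4\eta)$, its steady state has

$$
g^{(k)}_{\tau=0}=0\quad(k\ge2),\qquad \langle n_c\rangle=\frac{\eta}{2\eta+4},\tag{5}
$$

for every $\eta>0$. No static quadratic Hamiltonian gives a brighter displaced field with this cutoff. At $\eta=40$, the example of Ref. [5], the value $41^{-2}$ at vanishing brightness is replaced by zero at $\langle n_c\rangle\approx0.48$.

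The idea of cancelling a linear drive against a nonlinear one comes from Refs. [6,7], and the steady state belongs to the family solved in Ref. [6]. Here the nonlinear drive is supplied by the loss itself. The weak-Kerr blockade has an exponentially slow relaxation mode that makes its steady state fragile [7]. In contrast, $\langle c^{\dagger2}c^2\rangle$ here decays from any initial state at a rate of at least $2\Gamma+7\gamma/4$.

We turn to operation on demand, where the error is $\varepsilon=1-\langle1|\rho(T)|1\rangle$ at the end of a protocol that starts from the vacuum. Two-photon loss conserves parity and brings every odd state to $|1\rangle$. Only the parity therefore has to be protected, and no step needs to be adiabatic. We use the three stages of Ref. [11], but let the cat size grow with $\eta$ and replace the Zeno rotation by a sudden kick. With $N=\alpha^2=\eta/4$, the protocol is:

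1. Apply $H=\frac{i}{2}\Gamma N(b^{\dagger2}-b^2)$ for a time $t_1=4\ln N/(\Gamma N)$.
2. Apply the displacement $\exp[i\pi(b+b^\dagger)/(4\alpha)]$.
3. Wait, with $H=0$, for a time $t_2=(3+\ln\eta)/(6\Gamma)$.

The kick reverses the parity except with probability of order $1/N$. A large cat loses photons at the rate $\gamma N$, but it also forms and shrinks at a rate of order $\Gamma N$. Its size therefore enters the accumulated loss only logarithmically. We prove that

$$
\varepsilon\le\frac{5\ln\eta}{\eta}\qquad(\eta\ge16).\tag{6}
$$

If $\gamma$ is the output coupling, the same bound holds for the infidelity of the entire emitted field with one photon in the wave packet $\sqrt\gamma\,e^{-\gamma(t-T)/2}$, $t>T$. This includes photons that escape during the preparation. The preparation takes only a fraction $O(\ln\eta/\eta)$ of the radiative lifetime, so that lifetime sets the repetition rate. Equation (6) falls below the Zeno $\pi$-pulse estimate for $\eta\gtrsim100$. At $\eta=10^4$, the two values are $0.46\%$ and $2.4\%$.

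Could stronger drives or squeezing do better? Let $\varepsilon_*(\eta)$ be the infimum of $\varepsilon$ over all durations and all quadratic $H(t)$, with no limit on the drive strength. We also allow instantaneous Gaussian unitaries, and additional time-dependent jump operators linear in $b$ and $b^\dagger$, such as switchable loss or gain. We prove that, as $\eta\to\infty$,

$$
\Big(\frac16-o(1)\Big)\frac{\ln\eta}{\eta}\le\varepsilon_*(\eta)\le\frac{5\ln\eta}{\eta}.\tag{7}
$$

The lower bound has a simple origin. Near $|1\rangle$, no Gaussian control can reduce the error at a rate exceeding $6\Gamma$, the decay rate of $|3\rangle$. Reaching an error close to $1/\eta$ thus takes a time of about $\ln\eta/(6\Gamma)$. A photon lost during that time cannot be replaced, because any control strong enough to replace it would spoil the state in which it was not lost.

Finally, we note the limits of these results. In the second-harmonic realization, Eq. (2) requires $\gamma_a$ to exceed the other rates, including $\Gamma N$. For $N=\eta/4$, this means $\gamma_a/\gamma_b\gg\eta^2$. Equation (S13) gives the guarantee for smaller cats, and we do not bound the corrections at finite $\gamma_a$. The lower bound concerns the intracavity state and does not cover auxiliary quantum memories or heralding. The best constant in Eq. (7) remains undetermined.

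To summarize, anharmonicity in the losses suffices for perfect antibunching at finite brightness. It also produces single photons on demand with an error of order $\ln\eta/\eta$, nearly the square of the Zeno error, and no Gaussian control of the mode improves this order. The required drives and losses are of the kind already operated in superconducting circuits [11,15].

---

# Supplemental Material

We write $n=b^\dagger b$ and understand the master equation through its usual quantum-jump expansion. Its well-posedness with two-photon drive and loss is treated in Ref. [16]. We repeatedly use the identity

$$
\mathcal D[J-j]\rho=\mathcal D[J]\rho-i[H_{J,j},\rho],\qquad H_{J,j}=\tfrac i2(jJ^\dagger-j^*J),\tag{S1}
$$

valid for any complex number $j$.

## Exact blockade under continuous driving

### Closure of the ladder and maximal brightness

Applying Eq. (S1) to both dissipators turns Eqs. (2) and (3) into

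$$
\dot\rho=\Omega[c^\dagger-c,\rho]+\gamma\mathcal D[c]\rho+\Gamma\mathcal D[c^2+2\beta c]\rho,\tag{S2}
$$

with $\Omega=\Gamma\beta$. Expanding $(c^2+2\beta c)^\dagger(c^2+2\beta c)$ gives Eq. (4). The span of the Fock states $|0\rangle,|1\rangle$ of $c$ is invariant under $H_{\rm eff}$ and both jumps. On it, Eq. (S2) describes a two-level system with decay rate $\gamma+4\Gamma\beta^2$. Allowing also a detuning $\Delta$, its stationary population is

$$
\langle n_c\rangle=\frac{4\Gamma^2\beta^2}{(\gamma+4\Gamma\beta^2)^2+4\Delta^2+8\Gamma^2\beta^2}\le\frac{\eta}{2\eta+4}.\tag{S3}
$$

The inequality follows from $(\gamma+4\Gamma\beta^2)^2\ge16\gamma\Gamma\beta^2$. Equality holds at $\Delta=0$ and $\beta^2=1/(4\eta)$.

Conversely, suppose a static quadratic $H$ has a stationary state with $\langle n_c\rangle>0$ and $\langle c^{\dagger2}c^2\rangle=0$. A phase rotation makes $\beta$ real. The support of a stationary state is invariant under the jumps and under $H_{\rm eff}$. Invariance under $c$ forces it to be the whole span of $|0\rangle,|1\rangle$. The condition $\langle2|H_{\rm eff}|0\rangle=0$ then excludes a residual two-photon drive in Eq. (S2), and $\langle2|H_{\rm eff}|1\rangle=0$ forces $\Omega=\Gamma\beta$. Hence Eq. (S3) applies.

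### Robustness with respect to the initial state and the drive

Let $Q=\langle c^{\dagger2}c^2\rangle$. Using

$$
[c^{\dagger2}c^2,\,c^2+2\beta c]=-(4n_c+2+4\beta c^\dagger)c^2,
$$

Eq. (S2) with arbitrary real $\Omega$ gives

$$
\begin{aligned}
\dot Q={}&-[2\gamma+\Gamma(2-\beta^2)]Q-\Gamma\big\langle c^{\dagger2}(2c+3\beta)^\dagger(2c+3\beta)c^2\big\rangle\\
&+2(\Omega-\Gamma\beta)\langle c^{\dagger2}c+c^\dagger c^2\rangle .
\end{aligned}\tag{S4}
$$

At $\beta^2=1/(4\eta)$, the Cauchy–Schwarz inequality yields

$$
\dot Q\le-(2\Gamma+7\gamma/4)Q+4|\Omega-\Gamma\beta|\sqrt{\langle n_c\rangle Q}.
$$

For $\Omega=\Gamma\beta$, every state with finite $Q$ therefore relaxes to that of Eq. (5). For a mismatch $\Omega=(1+\zeta)\Gamma\beta$, a stationary state obeys $g^{(2)}_{\tau=0}\le4\zeta^2\eta/[(2\eta+7/4)^2\langle n_c\rangle]$.

## The error of the pulsed source

We analyze the protocol for any $N=\alpha^2\ge4$ and $\eta\ge1$, and set $N=\eta/4$ at the end. The time origin is the start of stage 1, and $T=t_1+t_2$.

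### Separating the one-photon loss

Let $\sigma(t)$ be the state produced with $\gamma=0$. Let $\tilde\rho(t)$ be the part of the true state in which no one-photon jump has occurred. It evolves with $\gamma\mathcal D[b]$ replaced by $-\frac\gamma2\{n,\cdot\}$, and $\rho\ge\tilde\rho$.

This evolution contracts the trace norm, and $\|n\sigma\|_1\le\langle n^2\rangle_\sigma^{1/2}$. Duhamel's formula thus gives

$$
\varepsilon\le1-\langle1|\tilde\rho(T)|1\rangle\le1-\langle1|\sigma(T)|1\rangle+\gamma\int_0^Tr(t)\,dt,\qquad r=\langle n^2\rangle_\sigma^{1/2}.\tag{S5}
$$

If nothing has been emitted and the cavity is in $|1\rangle$ at time $T$, the output is exactly one photon in the exponential wave packet. Equation (S5) therefore also bounds the output infidelity. Here the kick is applied through a port whose contribution to $\gamma$ is negligible. It remains to study $\sigma$.

### Forming the cat state

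By Eq. (S1), stage 1 is generated by $\Gamma\mathcal D[b^2-N]$. We use the positive-$P$ representation on a real square, due to Wolinsky and Carmichael [17].

For real $z_1,z_2$, let $\Lambda=|z_1\rangle\langle z_2|/\langle z_2|z_1\rangle$. The relations $b\Lambda=z_1\Lambda$ and $b^\dagger\Lambda=(\partial_1+z_2)\Lambda$, and their counterparts on the right, give

$$
\mathcal D[b^2-N]\Lambda=\Big[(N-z_1^2)\big(z_2\partial_1+\tfrac12\partial_1^2\big)+(N-z_2^2)\big(z_1\partial_2+\tfrac12\partial_2^2\big)\Big]\Lambda.\tag{S6}
$$

The bracket generates a diffusion confined to $[-\alpha,\alpha]^2$, since the drift and noise of $z_i$ vanish at $z_i=\pm\alpha$. Start it at the origin and run it at rate $\Gamma$. Itô's formula then gives $\sigma(t)=\mathbb E\Lambda$, with no boundary terms.

This has two consequences. First, $\langle b^{\dagger k}b^l\rangle=\mathbb E[z_2^kz_1^l]$, so $r\le N+\frac12$ during stage 1. Second, $\sigma$ has even parity, and the parity operator $\Pi$ satisfies $\operatorname{Tr}\Pi\Lambda=e^{-2z_1z_2}$. Hence

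$$
\mathbb E\,e^{-2z_1z_2}=1.\tag{S7}
$$

Set $s=(z_1+z_2)/(2\alpha)$, $d=(z_1-z_2)/(2\alpha)$ and $x=s^2$, so that $z_1z_2=N(x-d^2)$. In the time $t'=\Gamma Nt$, the generator acts on functions of $x$ as

$$
\mathcal Af=2x(1-x+d^2)f'+\frac{1-x-d^2}{2N}(f'+2xf'').
$$

Choose $f=(1-x)/(x+m)$, with $m=3/(4N)\le3/16$. Substitution gives

$$
\begin{aligned}
\frac{(x+m)^3}{1+m}\mathcal Af={}&-(1-x)\Big[\frac{(x+m)^2}{2}+\frac{(m-3x)^2}{6}\Big]\\
&+d^2\Big[\frac{2m}3(m-3x)-2x(x+m)\Big].
\end{aligned}\tag{S8}
$$

For $3x\ge m$, the second line is nonpositive, so $\mathcal Af\le-(1+m)f/2$. For $3x<m$, completing the square in $m-3x$ gives

$$
\frac{\mathcal Af}{1+m}\le-\frac f2+\frac{2m^2d^4}{3(1-x)(x+m)^3}.
$$

In this region we have

$$
1-x\ge\tfrac{15}{16},\qquad (x+m)^{-3}\le m^{-3}e^{-2Nx},\qquad d^4\le (eN)^{-2}e^{2Nd^2}.
$$

The second inequality uses $\ln(1+y)\ge y/2$ for $0\le y\le1/3$. Since $128/(135e^2)<0.13$, it follows that, on the whole square,

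$$
\frac{\mathcal Af}{1+m}\le-\frac f2+\frac{0.13}{N}e^{-2z_1z_2}.
$$

Averaging with Eq. (S7) and integrating gives $\mathbb Ef\le\frac{4N}3e^{-t'/2}+0.26/N$. At the end of stage 1, $t'=4\ln N$, and thus

$$
\mathbb Ef\le1.6/N.\tag{S9}
$$

### Reversing the parity

Write the kick as $U=e^{i\theta(b+b^\dagger)}$ with $\theta=\pi/(4\alpha)$. We have $U^\dagger\Pi U=e^{-2i\theta(b+b^\dagger)}\Pi$ and $\Pi\sigma=\sigma$. Normal ordering shows that the parity after the kick is $e^{-2\theta^2}\mathbb E\cos\pi s$. The probability of an even photon number therefore satisfies

$$
P_{\rm even}\le\theta^2+\mathbb E\cos^2(\pi s/2).
$$

The product formula for the cosine gives $0\le\cos(\pi s/2)\le1-x$. Moreover, $(1-x)^2\le(1+m)^2f/4\le0.353f$. With Eq. (S9),

$$
P_{\rm even}\le\frac{\pi^2/16+0.565}{N}\le\frac{1.2}N.\tag{S10}
$$

The kick replaces $z_1z_2$ by $(z_1+i\theta)(z_2-i\theta)$ in the photon-number moments. Immediately afterwards, $r\le N+\theta^2+\frac12\le N+1$.

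### Removing the photon pairs

During stage 3, $P_{\rm even}$ is conserved and

$$
\frac{d}{dt}\langle n^2\rangle=-4\Gamma\langle n(n-1)^2\rangle .
$$

The function $y\mapsto\sqrt y\,(\sqrt y-1)_+^2$ is convex and equals $n(n-1)^2$ at $y=n^2$. Jensen's inequality gives $\dot r\le-2\Gamma(r-1)_+^2$. With $t$ now measured from the kick,

$$
r(t)\le1+\frac{N}{1+2\Gamma Nt}.\tag{S11}
$$

In particular, $\langle n(n-1)\rangle\le4$ at $t=1/(2\Gamma)$.

The adjoint generator maps $n(n-1)$ to $-\Gamma(4n-6)n(n-1)$. The odd-sector part of this moment therefore decays at a rate of at least $6\Gamma$. Since $n(n-1)\ge6$ for $n\ge3$, at $t=t_2$ we obtain

$$
P(n\ge3,\ n\text{ odd})\le\frac{2}{3\eta}.\tag{S12}
$$

Inserting Eqs. (S10)–(S12) into Eq. (S5) yields

$$
\varepsilon\le\frac{1.2}N+\frac1\eta\Big[\frac23+\Big(4+\frac2N\Big)\ln N+\Gamma t_2+\frac12\ln(1+2N\Gamma t_2)\Big].\tag{S13}
$$

For $N=\eta/4\ge4$, we use $2\ln N/N\le\ln2$ and

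$$
\ln(1+2N\Gamma t_2)=\ln\eta+\ln\Big(\frac1\eta+\frac14+\frac{\ln\eta}{12}\Big)\le\frac{13}{12}\ln\eta-\frac{11}{16}.
$$

This gives $\varepsilon\le(4.71\ln\eta+0.78)/\eta\le5\ln\eta/\eta$ for $\eta\ge16$, which is Eq. (6).

### Comparison with a Zeno pulse

This standard perturbative estimate is used only for comparison. Under a linear drive $\Omega\ll\Gamma$, eliminating $|2\rangle$ adds $4\Omega^2/\Gamma$ to the decay rate of $|1\rangle$. Along the path $\cos\varphi|0\rangle+\sin\varphi|1\rangle$, with $\dot\varphi=\Omega$, the first-order error is

$$
\int\Big(\gamma+\frac{4\dot\varphi^2}\Gamma\Big)\sin^4\!\varphi\,dt\ \ge\ \frac4{\sqrt\eta}\int_0^{\pi/2}\sin^4\!\varphi\,d\varphi=\frac{3\pi}{4\sqrt\eta}.
$$

## The lower bound for arbitrary Gaussian control

We allow a quadratic $H(t)$ and finitely many additional linear jump operators, with piecewise continuous coefficients of any finite size. We also allow finitely many instantaneous Gaussian unitaries. The initial state may be any state with a nonnegative Wigner function. Below, $C$ denotes numerical constants independent of $\eta$ and of the protocol.

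### A frame that follows the target backward in time

We construct a Gaussian unitary $G(t)$ with $G(T)=1$. Write

$$
G^\dagger bG=\beta+\tilde b,\qquad \tilde b=ub+vb^\dagger,\qquad |u|^2-|v|^2=1 .
$$

For every jump operator $J$, including $\sqrt\gamma\,b$ and $\sqrt\Gamma\,b^2$, set $j=\langle1|G^\dagger JG|1\rangle$. Solve

$$
i\dot G=\Big(H-\sum_JH_{J,j}\Big)G\tag{S14}
$$

backward in time, absorbing instantaneous unitaries into $G$. The generator is quadratic, so this is a closed ordinary differential equation for $\beta,u,v$. We show below that its solution exists for as long as we need it.

By Eq. (S1), the state $\varrho=G^\dagger\rho G$ is continuous and evolves with no Hamiltonian. Its jump operators are $\sqrt\gamma\,\tilde b$, possibly other operators of the form $x_Jb+y_Jb^\dagger$, and $\sqrt\Gamma\,\ell$, where

$$
\begin{aligned}
\ell&=\tilde b^2+2\beta\tilde b-3uv\\
&=u^2b^2+v^2b^{\dagger2}+2uv(n-1)+2\beta(ub+vb^\dagger).
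\end{aligned}\tag{S15}
$$

All of them have zero mean in $|1\rangle$. Let $w=\sum_J(|x_J|^2+|y_J|^2)$, summed over all linear jumps, including $\sqrt\gamma\,\tilde b$. Define

$$
A=\|\ell|1\rangle\|^2=6|v|^4+4|\beta|^2(|u|^2+2|v|^2),\qquad B=A^{1/4}+A^{1/2}.
$$

Then $\ell=e^{i\vartheta}b^2+\ell'$, where $e^{i\vartheta}=u^2/|u|^2$ and all coefficients of $\ell'$ are bounded by $CB$.

### The maximal rate of purification

Put $p_k=\langle k|\varrho|k\rangle$ and $\varepsilon(t)=1-p_1(t)$, so that $\varepsilon(T)$ is the error of the protocol. Any vector $\phi$ orthogonal to $|1\rangle$ satisfies $\|\sqrt\varrho\,\phi\|\le\sqrt\varepsilon\|\phi\|$.

For a jump operator $J$ with $\langle1|J|1\rangle=0$, let $\phi_J$ be the component of $J^\dagger J|1\rangle$ orthogonal to $|1\rangle$. The Cauchy–Schwarz inequality gives

$$
\langle1|\mathcal D[J]\varrho|1\rangle\le\|\sqrt\varrho\,J^\dagger|1\rangle\|^2-(1-\varepsilon)\|J|1\rangle\|^2+\|\sqrt\varrho\,\phi_J\|.\tag{S16}
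$$

The linear jumps together contribute at most $(-1+C\sqrt\varepsilon)w$.

For $J=\ell$, we use $b^{\dagger2}|1\rangle=\sqrt6|3\rangle$ and the fact that $\ell|1\rangle$ lies in the span of $|0\rangle,|2\rangle,|3\rangle$. This gives

$$
\begin{aligned}
\|\sqrt\varrho\,\ell^\dagger|1\rangle\|^2&\le6p_3+C(B+B^2)\varepsilon,\\
\|\sqrt\varrho\,\phi_\ell\|&\le\sqrt{A(2p_2+12p_4+20p_5)}+CB\sqrt{A\varepsilon}.
\end{aligned}
$$

Apply $\sqrt{AY}\le\frac56A+\frac3{10}Y$ to the first square root. The population terms then add up to at most $6(p_2+p_3+p_4+p_5)\le6\varepsilon$. Therefore

$$
\langle1|\mathcal D[\ell]\varrho|1\rangle\le6\varepsilon-\frac A6+C\big(\varepsilon A^{1/4}+\sqrt\varepsilon A^{3/4}+\sqrt\varepsilon A\big).
$$

By Young's inequality, the right side is at most $6\varepsilon+C\varepsilon^{4/3}-A/8$ for sufficiently small $\varepsilon$, uniformly in $A$.

Fix $0<\delta<1$ and set $\lambda=6(1+\delta)$. We have shown that there is an $\varepsilon_\delta\in(0,\frac12)$, depending only on $\delta$, such that

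$$
\dot\varepsilon\ge-\lambda\Gamma\varepsilon+\frac{\Gamma A+w}{8}\qquad\text{whenever }\varepsilon\le\varepsilon_\delta.\tag{S17}
$$

We may assume $\varepsilon(T)\le\ln\eta/\eta$, since otherwise the lower bound already holds. Define

$$
W=\frac{(1-\delta)\ln\eta}{\lambda\Gamma},\qquad \nu=\eta^{-\delta}\ln\eta,
$$

and take $\eta$ large enough that $\nu<\varepsilon_\delta$ and $\Gamma W\ge1$. Integrating Eq. (S17) backward gives

$$
\varepsilon(t)+\frac18\int_t^T(\Gamma A+w)\,dt'\le\varepsilon(T)e^{\lambda\Gamma(T-t)}\le\nu\tag{S18}
$$

for $T-t\le W$, as long as the frame exists. The following three facts show that this holds on the whole interval $[T-W,T]$.

- Since $\nu<\varepsilon_\delta$, continuity keeps $\varepsilon(t)$ in the range where Eq. (S17) applies.
- The frame cannot diverge. The nonlinear terms in Eq. (S14) contribute $-\Gamma(\beta^2+3uv)\beta^*$ to $\dot\beta$ and $-\Gamma(\beta^2+3uv)\tilde b^\dagger$ to $\dot{\tilde b}$. The logarithmic derivative of $|\beta|^2+|u|^2$ is thus bounded by $C\Gamma(1+A)$ plus bounded control terms. This is integrable by Eq. (S18).
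- The interval cannot reach $t=0$. There $\varrho$ has a nonnegative Wigner function, so its mean parity is nonnegative and $\varepsilon(0)\ge\frac12$.

From now on, all integrals run over $[T-W,T]$.

### Photons lost in the final interval

Let $K=\sum_JJ^\dagger J$, summed over all jump operators in the moving frame. Let $\chi$ solve $\dot\chi=\frac12K\chi$ backward from $\chi(T)=|0\rangle$. This is a contractive evolution, whose quadratic form has the fixed domain of $n$. Since $\frac{d}{dt}\|\chi\|^2\ge\Gamma\|\ell\chi\|^2$,

$$
\Gamma\int\|\ell\chi\|^2dt\le1.\tag{S19}
$$

Decompose $\varrho(T)$ according to the last jump, and keep only the terms in which that jump is $\sqrt\gamma\,\tilde b$. All terms are positive, so

$$
\varepsilon(T)\ge p_0(T)\ge\gamma\int\|\sqrt\varrho\,\tilde b^\dagger\chi\|^2dt.\tag{S20}
$$

We show that $\chi$ may be replaced by $|0\rangle$ in this integral. Put $\psi=\chi-|0\rangle$. Contractivity gives $\|\psi\|\le\xi$, where $\xi=\frac12\int\|K|0\rangle\|\,dt$. Since $b^2|0\rangle=0$, we have $\|\ell|0\rangle\|\le CB$, and hence

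$$
\|K|0\rangle\|\le C\big[w+\Gamma(A^{1/4}+A)\big].
$$

Equation (S18) and Hölder's inequality then give

$$
\xi\le C\big[\nu+(\ln\eta)^{3/4}\nu^{1/4}\big]\longrightarrow0.\tag{S21}
$$

Because $\tilde b^\dagger$ is unbounded, we also need to control $\tilde b^\dagger\psi$. The commutation relation $[\tilde b,\tilde b^\dagger]=1$ implies

$$
\|\tilde b\psi\|^2\le\|\psi\|\,\|\tilde b^\dagger\tilde b\psi\|\le\|\psi\|\big(\|\tilde b^2\psi\|+\|\tilde b\psi\|\big).
$$

Substituting $\tilde b^2=\ell-2\beta\tilde b+3uv$ and absorbing the terms linear in $\|\tilde b\psi\|$ gives

$$
\|\tilde b\psi\|^2\le2\|\psi\|\,\|\ell\psi\|+\big[(1+2|\beta|)^2+6|uv|\big]\|\psi\|^2 .
$$

For $\xi\le1$, it follows that

$$
\|\tilde b^\dagger\psi\|^2=\|\tilde b\psi\|^2+\|\psi\|^2\le C\xi\,(1+A+\|\ell\chi\|).
$$

Using Eqs. (S18) and (S19) together with $\Gamma W\ge1$, we obtain

$$
\int\|\tilde b^\dagger\psi\|^2dt\le C\xi W.\tag{S22}
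$$

Finally, $\tilde b^\dagger|0\rangle=u^*|1\rangle$, so $\|\sqrt\varrho\,\tilde b^\dagger|0\rangle\|^2=|u|^2p_1\ge1-\nu$. The triangle inequality in $L^2(dt)$, applied to Eq. (S20), yields

$$
\varepsilon(T)\ge\gamma W\big(\sqrt{1-\nu}-\sqrt{C\xi}\big)^2=\frac{1-\delta}{6(1+\delta)}\,\frac{\ln\eta}{\eta}\,\big(1-o(1)\big).
$$

The $o(1)$ term is uniform over protocols. Letting $\delta\to0$ after $\eta\to\infty$ proves the lower bound in Eq. (7).
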